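\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\title{Flow Time Norms on Unrelated Machines:\\ Scalable Scheduling without Job Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling on unrelated machines to minimize the weighted $\ell_k$-norm of flow times. Constant competitive ratios with speed $1+\eps$ are known if job sizes are revealed on arrival, or if $k=1$. We settle the remaining case, \emph{non-clairvoyant} scheduling with $k\ge 2$:
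(i)~we give a randomized algorithm with speed $1+\eps$ whose competitive ratio depends only on $k$ and $\eps$, and
(ii)~we give a deterministic algorithm that is $O(k/\sigma)$-competitive with any speed $\sigma\ge 64k$, which is best possible for deterministic algorithms.
The deterministic analysis builds on the maximum-density approach to speed-oblivious scheduling, and both results extend to predicted speeds. The main new step is to distort the densities deliberately, by large random factors.
\end{abstract}

\section{Introduction}

A scheduler that minimizes the average response time may let a few jobs wait for very long. The standard remedy is to minimize an $\ell_k$-norm of the response times for a small $k\ge2$, which penalizes such outliers~\cite{BP10}. Schedulers for heterogeneous processors face two further difficulties: the speed of a job depends on the machine that runs it, and its size is rarely known before it ends. Any two of these three aspects can be handled by known algorithms. In this work, we handle all three.

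Formally, we are given a set $I$ of machines, and a set $J$ of jobs arrives online. Job $j$ has a release date $r_j$, a weight $w_j>0$, a processing requirement $p_j$, and a speed $s_{ij}\ge0$ on each machine $i$, at least one of which is positive. At every time $t$, a schedule chooses rates $x_{ijt}\ge0$ for the released jobs with $\sum_j x_{ijt}\le1$ and $\sum_i x_{ijt}\le 1$, so preemption and migration are allowed. Job $j$ receives work at rate $\sum_i s_{ij}x_{ijt}$ and completes at the time $C_j$ at which it has received $p_j$ units. Its \emph{flow time} is $F_j=C_j-r_j$. For a positive integer $k$, the objective is $(\sum_j w_jF_j^k)^{1/k}$. As in discrete-time models, we assume that every job needs at least one time unit, that is, $p_j\ge\max_i s_{ij}$. No bound below depends on how short this unit is.

A \emph{non-clairvoyant} algorithm learns $w_j$ and the speeds $s_{ij}$ at time $r_j$, but learns $p_j$ only at time $C_j$. An algorithm has \emph{speed} $\sigma$ if all its jobs receive work $\sigma$ times faster~\cite{KP00}. It is \emph{$\rho$-competitive} if, on every fixed instance, its expected objective value is at most $\rho$ times the optimum at speed $1$. It is \emph{scalable} if, for every $\eps>0$, it achieves with speed $1+\eps$ a ratio that depends only on $k$ and $\eps$. Some extra speed is necessary for $k\ge 2$, even on one machine~\cite{BP10}. We write $F_j^*$ for the flow times of a fixed optimal schedule, $\opt=\sum_j w_j(F_j^*)^k$, and $\alg=\sum_j w_jF_j^k$.

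\paragraph{State of the art for clairvoyant algorithms}
If sizes are revealed on arrival, scalable algorithms for every $k$ are known on one machine~\cite{BP10}, on identical machines~\cite{CGKK04}, and on unrelated machines~\cite{IM11,AGK12}. On unrelated machines, these algorithms dispatch a job according to the remaining work on each machine. A non-clairvoyant algorithm cannot see this quantity.

\paragraph{State of the art for non-clairvoyant algorithms}
Scalable algorithms for $\ell_k$-norms are known on one machine and on identical machines~\cite{BP10,CGKK04,EIM11}. On unrelated machines, the known results concern $k=1$. SelfishMigrate is scalable~\cite{IKMP14}, and J\"ager, Lindermayr, and Zondervan~\cite{JLZ26} recently showed that Proportional Fairness is $O(1/\eps)$-competitive with speed $2+\eps$. For $k\ge2$, we are not aware of any non-clairvoyant algorithm with constant speed and constant ratio on unrelated machines, or even on \emph{related} machines, where $s_{ij}=s_i$ for all jobs.

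On one machine, a single priority rule works for all norms at once~\cite{BP10}. The following observation, proved in Appendix~\ref{app:allnorms}, rules out such a rule in our setting.

\begin{observation}\label{obs:allnorms}
For all $\sigma,\rho\ge1$, there is an instance on unrelated machines on which every schedule of speed $\sigma$ exceeds the optimal $\ell_k$-norm by a factor of at least $\rho$ for some $k\le\lceil8\sigma\rceil$.
\end{observation}

\subsection{Our Results}

Our deterministic analysis builds on the work of Lindermayr, Megow, and Rapp~\cite{LMR23} on the total weighted completion time with imprecisely known speeds. The idea we take from it is to measure a set of jobs by its best matching to the machines, where an edge has the \emph{density} $w_js_{ij}/p_j$, and to pay for the dual prices at one time with the matchings at later times. That work also shows that multiplicative errors in the densities cost only their \emph{distortion}.

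\paragraph{A scalable algorithm}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\eps\in(0,1]$, there is a randomized non-clairvoyant algorithm for the weighted $\ell_k$-norm of flow times on unrelated machines that has speed $1+\eps$ and competitive ratio $(k/\eps)^{O(\log(k/\eps)/\eps)}$.
\end{theorem}

We prove it by a black-box reduction to $k=1$. As a job grows older, we repeatedly withdraw it and release it again with a larger weight. The danger is that work which an optimal schedule spreads over a long period is released again in a single burst. The derived instance then has no good schedule.

Here we distort the densities deliberately. A distortion of $R^k$ in the weights costs only a factor of $R$ in the norm, so we can afford to multiply each weight by a huge random factor. This spreads the densities in every burst over many orders of magnitude. The densest part of a burst then carries almost all of its weight and almost none of its work. That part can be served immediately, and the rest can wait.

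\paragraph{A tight deterministic bound}
With more speed, randomization is not needed, and we determine the optimal deterministic ratio up to a constant factor.

\begin{theorem}\label{thm:det}
For the weighted $\ell_k$-norm of flow times on unrelated machines,
\begin{enumerate}
\item[(i)] there is a deterministic non-clairvoyant algorithm that is $(256k/\sigma)$-competitive with any speed $\sigma\ge64k$, and
\item[(ii)] every deterministic non-clairvoyant algorithm with speed $\sigma$ has a competitive ratio of at least $k/(16\sigma)$, even for unit weights and related machines.
\end{enumerate}
\end{theorem}

Thus, speed $\Theta(k)$ is necessary and sufficient for a deterministic ratio that does not depend on $k$. The algorithm is Proportional Fairness with age-dependent weights. Its analysis uses the matching idea of~\cite{LMR23}: the dual prices come from maximum-density matchings in which the weight of a job is its final cost.

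Both upper bounds also hold if only predictions of the speeds are available, provided that the algorithm's speed is multiplied by their distortion (Section~\ref{sec:pred}).

\subsection{Further Related Work}

Weighting a job by the derivative of its cost goes back at least to work on jobs with speed-up curves~\cite{GIKMP10,EIM11}. Round Robin was analyzed for $\ell_k$-norms on identical machines in~\cite{IKM15}, and more general cost functions on one machine were studied in~\cite{IMP14,FIKM13}. Natural priority rules fail on heterogeneous machines already for $k=1$~\cite{GIKMP12}. Proportional Fairness was first analyzed for scheduling under packing constraints in~\cite{IKM18}. Submodularity is central to the recent results for $k=1$ in~\cite{CIP25,JLZ26}, and our deterministic analysis uses the property that~\cite{JLZ26} calls support submodularity. Random perturbations have appeared in non-clairvoyant scheduling before, in the thresholds of multi-level feedback queues~\cite{KP03,BL04}. There, they protect against adversarial job sizes on identical machines.

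\section{A Deterministic Algorithm}\label{sec:det}

We begin with the lower bound, which adapts the makespan argument of Shmoys, Wein, and Williamson~\cite{SWW95}.

\begin{proof}[Proof of Theorem~\ref{thm:det}(ii)]
For $h=0,\dots,k-1$, take $4^h$ machines of speed $2^{-h}$. Release one unit-weight job per machine at time $0$. The adversary works in phases $h=k-1,\dots,0$. In phase $h$, it completes a job as soon as the job has received $2^{-h}$ units of work, until $4^h$ jobs have been completed in this phase.

When phase $h$ starts, every unfinished job has received at most $2^{-h-1}$ units, so the phase requires at least $2^{h-1}$ units of work. At most $\sum_{l\le h}4^l$ jobs are unfinished, and together they receive work at a rate of at most $\sigma\sum_{l\le h}2^l<\sigma2^{h+1}$. Each phase therefore lasts at least $1/(4\sigma)$, and some job has flow time at least $k/(4\sigma)$.

An offline schedule gives each job its own machine and completes all jobs at time $1$. There are fewer than $4^k$ jobs, so its norm is at most $4$. Multiplying all sizes by $2^k$ meets our assumption on the time unit.
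\end{proof}

\subsection{Proportional Fairness with Aging}

Let $J(t)=\{j\mid r_j<t<C_j\}$. We give job $j\in J(t)$ the weight $\omega_j(t)=kw_j(t-r_j)^{k-1}$ and write $W(t)=\sum_{j\in J(t)}\omega_j(t)$. Then $\alg=\int W(t)\dd t$.

\begin{algorithm}[tb]
\caption{Proportional Fairness with aging}\label{alg:pf}
\begin{algorithmic}
\REQUIRE time $t$
\STATE Use feasible rates $x_{ijt}$ that maximize $\sum_{j\in J(t)}\omega_j(t)\log y_j(t)$, where $y_j(t)=\sum_i s_{ij}x_{ijt}$.
\end{algorithmic}
\end{algorithm}

With speed $\sigma$, Algorithm~\ref{alg:pf} processes job $j$ at rate $\sigma y_j(t)$. Moving from its rates towards any matching $M$ between $I$ and $J(t)$ cannot increase the objective. Differentiating in this direction gives
\begin{equation}\label{eq:pf}
\sum_{(i,j)\in M}\frac{\omega_j(t)\,s_{ij}}{y_j(t)}\le W(t).
\end{equation}
In particular, $y_j(t)\ge\max_is_{ij}\cdot\omega_j(t)/W(t)$, so all jobs complete.

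\subsection{Dual Fitting via Maximum Density}

Let $\beta=\sigma/(64k)\ge1$. The following relaxation has value at most $\beta^{-k}\opt$. All variables are non-negative, and $x_{ijt}=0$ for $t<r_j$.
\begin{align*}
\min\quad&\sum_{i,j}\int w_j\Big(\frac{t-r_j}{\beta}\Big)^k\frac{s_{ij}}{p_j}\,x_{ijt}\dd t \tag{LP}\\
\text{s.t.}\quad&\sum_i\int\frac{s_{ij}}{p_j}\,x_{ijt}\dd t\ge1\quad\forall j,\qquad \sum_jx_{ijt}\le1\quad\forall i,t,\qquad\sum_ix_{ijt}\le1\quad\forall j,t
\end{align*}
Its dual is
\begin{align*}
\max\quad&\sum_ja_j-\sum_i\int b_{it}\dd t-\sum_j\int c_{jt}\dd t \tag{DLP}\\
\text{s.t.}\quad&\frac{a_js_{ij}}{p_j}-b_{it}-c_{jt}\le w_j\Big(\frac{t-r_j}{\beta}\Big)^k\frac{s_{ij}}{p_j}\qquad\forall i,j,t\ge r_j.
\end{align*}

Fix an instance and the algorithm's schedule, and let $G_j=w_jF_j^k$. For $S\subseteq J$, let $H(S)$ be the maximum total density of a matching between $I$ and $S$, where edge $(i,j)$ has density $G_js_{ij}/p_j$. We use two known facts, which hold for all non-negative edge weights. First, $H$ is monotone and submodular~\cite{LLN06,JLZ26}. Second, by matching duality, there are non-negative prices on $I\cup S$ of total value $H(S)$ such that the two endpoints of each edge together cover its density.

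For each job $j$, let $h_j$ be the integer with $2\beta F_j\le2^{h_j}<4\beta F_j$. Shift the grid of half-open dyadic intervals by an offset drawn uniformly from $[0,\max_j2^{h_j})$. Call $j$ \emph{good} if $[r_j,r_j+\beta F_j)$ lies in one grid interval $D_j$ of length $2^{h_j}$. This happens with probability at least $1/2$, so we can fix an offset for which the good jobs contribute at least $\alg/2$. Let $S_t$ be the set of good jobs $j$ with $t\in D_j$. We define the duals as follows:
\begin{itemize}
\item $a_j=G_j$ if $j$ is good, and $a_j=0$ otherwise, and
\item $b_{it}$ and $c_{jt}$ are the matching prices for $S_t$, with $c_{jt}=0$ for $j\notin S_t$.
\end{itemize}

To pay for these prices, we consider the times at which a job gets little work relative to its current weight:
\[
A_j=\Big\{t\in(r_j,C_j)\;\Big|\;\frac{\omega_j(t)}{y_j(t)}\ge\frac{\sigma G_j}{2p_j}\Big\}.
\]

\begin{lemma}\label{lem:expensive}
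For every job $j$ we have $|A_j|\ge F_j/(2k)$, and for every time $t$ we have $H(\{j\mid t\in A_j\})\le2W(t)/\sigma$.
\end{lemma}

\begin{proof}
At times in $(r_j,C_j)\setminus A_j$ we have $\omega_j(t)<\sigma y_j(t)G_j/(2p_j)$. Since $\int\sigma y_j(t)\dd t\le p_j$, these times contribute at most $G_j/2$ to $\int\omega_j(t)\dd t=G_j$. Hence $A_j$ contributes at least $G_j/2$, and the first claim follows from $\omega_j(t)\le kG_j/F_j$.

For $t\in A_j$, the density of edge $(i,j)$ is at most $(2/\sigma)\,\omega_j(t)s_{ij}/y_j(t)$. The second claim now follows from~\eqref{eq:pf}.
\end{proof}

\begin{lemma}\label{lem:dualobj}
The duals have an objective value of at least $\alg/4$.
\end{lemma}

\begin{proof}
We have $\sum_ja_j\ge\alg/2$, and the prices cost at most $\int H(S_t)\dd t$. Order the good jobs by non-increasing $|D_j|$. Let $P_j$ be the set of jobs $j'$ before $j$ with $D_{j'}\supseteq D_j$, and let $m_j=H(P_j\cup\{j\})-H(P_j)\ge0$.

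Any two grid intervals are nested or disjoint. Thus, for every $t\in D_j$, the jobs of $S_t$ that precede $j$ are exactly those in $P_j$. Telescoping gives $H(S_t)=\sum_{j\in S_t}m_j$.

Now let $S_t'$ be the set of good jobs $j$ with $t\in A_j$. Since $A_j\subseteq D_j$, we have $S'_t\subseteq S_t$, and the jobs of $S'_t$ that precede $j\in S'_t$ form a subset of $P_j$. Submodularity gives $H(S'_t)\ge\sum_{j\in S'_t}m_j$. By Lemma~\ref{lem:expensive}, $|D_j|\le8\beta k|A_j|$ and
\[
\int H(S_t)\dd t=\sum_{j\text{ good}}|D_j|\,m_j\le8\beta k\sum_{j\text{ good}}|A_j|\,m_j\le8\beta k\int H(S'_t)\dd t\le\frac{16\beta k}{\sigma}\alg=\frac{\alg}{4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dualfeas}
The duals are feasible for \textnormal{(DLP)}.
\end{lemma}

\begin{proof}
Let $j$ be good and $t\ge r_j$. If $t\in D_j$, then $b_{it}+c_{jt}\ge a_js_{ij}/p_j$ by the choice of the prices. Otherwise $t-r_j\ge\beta F_j$, and the right-hand side of the constraint is at least $a_js_{ij}/p_j$. The constraints of the other jobs are trivial.
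\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(i)]
Lemmas~\ref{lem:dualobj} and~\ref{lem:dualfeas} and weak duality give $\alg\le4\beta^{-k}\opt$. The ratio of the norms is therefore at most $4/\beta=256k/\sigma$.
\end{proof}

\section{A Scalable Randomized Algorithm}\label{sec:rand}

The factor $k$ in Lemma~\ref{lem:expensive} arises because a job accumulates most of its cost in the last $1/k$ fraction of its lifetime, and these final periods can coincide for many jobs. We now remove this loss from the speed.

\begin{theorem}\label{thm:reduction}
Let $\cA$ be a deterministic non-clairvoyant algorithm that is $\rho$-competitive with speed $\sigma$ for the total weighted flow time on unrelated machines, where $\rho\ge1$. For $k\ge2$ and $0<\eps\le1/20$, Algorithm~\ref{alg:red} with speed $(1+12\eps)\sigma$ is $2^{O(\log^2(k\rho/\eps)/\eps)}$-competitive for the weighted $\ell_k$-norm of flow times.
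\end{theorem}

SelfishMigrate is deterministic, non-clairvoyant, and $O(1/\eps^2)$-competitive with speed $1+\eps$ for the total weighted flow time on unrelated machines~\cite{IKMP14}. Using it as $\cA$, and replacing $\eps$ by $\eps/30$ in both results, gives Theorem~\ref{thm:main}.

\subsection{The Reduction}

We use the parameters
\[
\delta=\frac1{12k\rho},\qquad L=\Big\lceil\log_2\frac1{\eps^2\delta}\Big\rceil,\qquad N=\Big\lceil\frac{144kL^2}{\eps}\Big\rceil,\qquad\gamma=\frac{6k\delta}{N}.
\]
Let $u_0=0$ and $u_q=2^{q/k}$ for $q\ge1$. During $[r_j+u_q,r_j+u_{q+1})$, an unfinished job $j$ is represented by its \emph{copy} $(j,q)$ in a simulation of $\cA$. The copy has the speeds of $j$. Its \emph{weight} and its \emph{value} are
\[
\omega_{jq}=2^{\theta_j}\,w_j\,2^{q(k-1)/k}\qquad\text{and}\qquad v_{jq}=2^{\theta_j+q}\,w_j,
\]
where $\theta_j$ is random. For $q\ge1$ we have $v_{jq}=\omega_{jq}u_q$.

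\begin{algorithm}[tb]
\caption{Randomly distorted aging}\label{alg:red}
\begin{algorithmic}
\REQUIRE algorithm $\cA$, simulated with speed $(1+12\eps)\sigma$
\STATE When job $j$ arrives, draw $\theta_j$ independently and uniformly from $\{0,\dots,N-1\}$.
\STATE If $j$ is unfinished at time $r_j+u_q$, close its previous copy, if any, and release copy $(j,q)$.
\STATE When $j$ completes, close its current copy.
\STATE At all times, give each unfinished job the rates that $\cA$ gives to its current copy.
\end{algorithmic}
\end{algorithm}

To \emph{close} copy $(j,q)$, we set its processing requirement $p_{jq}$ to the work it has received so far plus $\eps2^{-q-1}\max_is_{ij}$. The copy stays in the simulation until it has also received this extra amount, which the real job ignores. Since $\cA$ is non-clairvoyant, the simulation is exactly the run of $\cA$ on the resulting instance $\cI$ of copies. Moreover,
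\begin{equation}\label{eq:sizes}
\sum_qp_{jq}\le(1+\eps)p_j\qquad\text{for every job }j.
\end{equation}

Let $V$ be the total value of the released copies with $q\ge1$. To ensure that $\cI$ is finite, we stop the simulation at an arbitrary time by closing all current copies and releasing no new ones. Our bound on $V$ will not depend on this time. It therefore shows that all jobs complete, and it also holds without stopping.

\begin{lemma}\label{lem:value}
The total weighted flow time of $\cA$ on $\cI$ is at least $V/(3k)$. If all jobs have completed, then $\alg\le2V+2\opt$.
\end{lemma}

\begin{proof}
If copy $(j,q+1)$ is released, then copy $(j,q)$ has flow time at least $u_{q+1}-u_q\ge2^{q/k}\ln2/k$. It thus contributes at least $v_{jq}\ln2/k\ge v_{j,q+1}/(3k)$.

If $(j,q)$ is the last copy of $j$, then $w_jF_j^k\le2^{q+1}w_j$. This is at most $2v_{jq}$ for $q\ge1$, and at most $2w_j(F_j^*)^k$ for $q=0$, because $F_j^*\ge1$.
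\end{proof}

It remains to find a schedule for $\cI$ whose cost is much smaller than $V/(k\rho)$, up to terms that can be charged to $\opt$.

\subsection{Selecting Copies by Density}

Let $\tau_{ij}$ be the total time for which the optimal schedule runs job $j$ on machine $i$. Let $f_{ij}=\tau_{ij}s_{ij}/p_j$ be the fraction of $j$ that is processed there. Then $\sum_if_{ij}=1$ and $\sum_i\tau_{ij}\le F_j^*$.

We classify all pairs $(j,q)$, whether or not the copy is released. A pair is \emph{early} if $\gamma u_q<F_j^*$, and \emph{late} otherwise. All pairs with $q=0$ are early. A late pair has \emph{scale} $h=\lfloor q/k\rfloor$, so that $2^h\le u_q<2^{h+1}$. Define
\[
\lambda_h=\delta2^h\qquad\text{and}\qquad\kappa_h=\frac{12k\lambda_h}{N}=\gamma2^{h+1}.
\]
Every late pair of scale $h$ satisfies
\begin{equation}\label{eq:small}
F_j^*\le\gamma u_q\le\kappa_h\le\eps\lambda_h .
\end{equation}

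For each scale $h$, partition time into \emph{slots} of length $\lambda_h$. A machine $i$, a scale $h$ and a slot of this scale define a \emph{group}. Its \emph{members} are the late pairs $(j,q)$ of scale $h$ for which $\tau_{ij}>0$ and $r_j+u_q$ lies in the slot. Groups do not depend on the random choices. In this group, member $(j,q)$ has
\begin{itemize}
\item \emph{volume} $\tau_{ij}$,
\item \emph{density} $v_{jq}s_{ij}/p_j$, and \emph{level} $\lfloor\log_2(v_{jq}s_{ij}/p_j)\rfloor$, and
\item \emph{share} $v_{jq}f_{ij}$, which is its density times its volume.
\end{itemize}

A job has at most one member in a group, because the ages $u_q$ within scale $h$ are at least $2^h\ln2/k>\lambda_h$ apart. For fixed $q$, the members' jobs are released in an interval of length $\lambda_h$. By~\eqref{eq:small}, the optimal schedule processes them within an interval of length $2\lambda_h$. Each scale contains at most $k$ values of $q$, so a group has volume at most $2k\lambda_h$.

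A member $(j,q)$ is \emph{crowded} if the members $(j',q')$ of the same group and level with $F^*_{j'}\le F_j^*$, including itself, have volume more than $2\kappa_h$. In each level of a group, the members that are not crowded have total volume at most $2\kappa_h$, as one sees by considering the one with the largest $F_j^*$. Let $Y$ be the total share of the crowded members of all groups. The next lemma is the only place where we use randomness.

\begin{lemma}\label{lem:crowded}
$\E[Y]\le2k(k+1)^{k+1}\,2^N\gamma^{-k}\,\opt$.
\end{lemma}

\begin{proof}
Fix a member $(j,q)$ and condition on $\theta_j$. The level of another member $(j',q')$ is a constant plus $\theta_{j'}$. It therefore equals the level of $(j,q)$ with probability at most $1/N$, independently of all other members.

Let $X$ be the volume of the other members in this level with $F_{j'}^*\le F_j^*$. It is a sum of independent variables in $[0,F_j^*]$, and $\E[X]\le2k\lambda_h/N=\kappa_h/6$. If $(j,q)$ is crowded, then $X\ge\kappa_h$, because its own volume is at most $\kappa_h$ by~\eqref{eq:small}. A sum $X'$ of independent variables in $[0,1]$ satisfies the Chernoff bound $\Pr[X'\ge R]\le2^{-R}$ for all $R\ge6\E[X']$~\cite{MU05}. Hence $(j,q)$ is crowded with probability at most $2^{-\kappa_h/F_j^*}\le2^{-z_q}$, where $z_q=\gamma u_q/F_j^*\ge1$.

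We have $v_{jq}\le2^Nw_ju_q^k=2^Nw_j(F_j^*/\gamma)^kz_q^k$ and $\sum_if_{ij}=1$. Thus, job $j$ contributes at most $2^Nw_j(F_j^*/\gamma)^k\sum_qz_q^k2^{-z_q}$ to $\E[Y]$, where the sum is over its late pairs. Finally, $z^{k+1}2^{-z}\le(k+1)^{k+1}$ for all $z\ge0$, and $\sum_q1/z_q\le1/(1-2^{-1/k})\le2k$.
\end{proof}

Now fix the random choices. In each group, consider the members that are released and not crowded. We \emph{accept} whole levels of them, from the highest level downwards, until the accepted volume is at least $2(L+2)\kappa_h$ or no member is left. The remaining ones are \emph{rejected}.

\begin{lemma}\label{lem:select}
The accepted volume of each group is at most $4L\kappa_h$. The total share of the rejected members of all groups is at most $2^{-L}V$.
\end{lemma}

\begin{proof}
Each level adds volume at most $2\kappa_h$, so the accepted volume is at most $2(L+3)\kappa_h\le4L\kappa_h$.

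Suppose that a group has a rejected member, and let $l$ be its lowest accepted level. The levels $l,\dots,l+L-1$ hold volume at most $2L\kappa_h$. Hence an accepted volume of at least $4\kappa_h$ has density at least $2^{l+L}$, and the accepted share is at least $4\kappa_h2^{l+L}$. The rejected share is at most $\sum_{l'<l}2\kappa_h2^{l'+1}=4\kappa_h2^l$. The claim follows because the accepted shares of all groups sum to at most $V$.
\end{proof}

A released copy $(j,q)$ is \emph{fast} if it is late and the fractions $f_{ij}$ of the machines on which it is accepted sum to at least $1-\eps$. All other released copies are \emph{slow}. A late slow copy has more than an $\eps$-fraction of its value in rejected or crowded shares. Therefore,
\begin{equation}\label{eq:slow}
\text{the late slow copies have total value at most }\frac{2^{-L}V+Y}{\eps}.
\end{equation}

\subsection{A Schedule for the Copies}

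We give each released copy a \emph{window} $Z_{jq}$ that starts at its release date $r_j+u_q$. The window has length $\lambda_h$ if the copy is fast and of scale $h$. It has length $\max\{u_q,F_j^*\}/\eps$ if the copy is slow. In both cases, $|Z_{jq}|\ge F_j^*/\eps$.

Next, we distribute each copy over the machines. Let $\varphi_{jq}=p_{jq}/p_j$. A slow copy has the \emph{demand} $d_{ijq}=\varphi_{jq}\tau_{ij}$ on every machine $i$. A fast copy has these demands only on the machines on which it is accepted, scaled up by a common factor so that $\sum_is_{ij}d_{ijq}=p_{jq}$. In both cases,
\[
\sum_is_{ij}d_{ijq}=p_{jq}\qquad\text{and}\qquad d_{ijq}\le\frac{\varphi_{jq}\tau_{ij}}{1-\eps}.
\]
By~\eqref{eq:sizes}, the total demand $T_{jq}=\sum_id_{ijq}$ of a copy is at most $2F_j^*\le2\eps|Z_{jq}|$.

\begin{lemma}\label{lem:interval}
For every machine $i$ and every interval of length $X$, the copies whose windows lie in the interval have total demand at most $s_0X$ on $i$, where $s_0=(1+\eps)(1+3\eps)/(1-\eps)$.
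\end{lemma}

\begin{proof}
Let the interval be $[t,t+X]$. We distinguish two kinds of copies.
\begin{enumerate}
\item[(i)] Copies with $\max\{u_q,F_j^*\}\le\eps X$. The optimal schedule processes their jobs within $[t-\eps X,t+X+\eps X]$. Hence the times $\tau_{ij}$ of these jobs sum to at most $(1+2\eps)X$.
\item[(ii)] Copies with $\max\{u_q,F_j^*\}>\eps X$. A slow copy of this kind has a window longer than $X$, so all of them are fast, with $\lambda_h\le X$. By~\eqref{eq:small}, $F_j^*\le\eps X$, and thus $u_q>\eps X$. It follows that $\eps X/2<2^h\le X/\delta$, which leaves at most $L$ scales. For each of them, the slots that meet the interval have total length at most $3X$. By Lemma~\ref{lem:select}, the volume accepted on machine $i$ in these slots is, over all scales, at most
\[
L\cdot\frac{3X}{\lambda_h}\cdot4L\kappa_h=\frac{144kL^2}{N}X\le\eps X .
\]
\end{enumerate}
By~\eqref{eq:sizes}, all copies of job $j$ together have demand at most $\tau_{ij}(1+\eps)/(1-\eps)$ on $i$. The claim follows.
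\end{proof}

Lemma~\ref{lem:interval} suffices to meet all windows on each machine separately. We must also ensure that no copy runs on two machines at once, for which we use a standard flow network~\cite{Hor74}.

\begin{lemma}\label{lem:schedule}
There is a schedule for $\cI$ with speed $1+12\eps$ that completes every copy within its window.
\end{lemma}

\begin{proof}
Let $s=s_0/(1-4\eps)$, and note that $1\le s\le1+12\eps$ for $\eps\le1/20$. The endpoints of the windows cut time into elementary intervals. For each machine $i$, build a network with
\begin{itemize}
\item an arc of capacity $d_{ijq}$ from the source to each copy $(j,q)$,
\item an arc of capacity $|E|\,d_{ijq}/T_{jq}$ from $(j,q)$ to each elementary interval $E\subseteq Z_{jq}$, and
\item an arc of capacity $s|E|$ from each elementary interval $E$ to the sink.
\end{itemize}
By the max-flow min-cut theorem, all source arcs can be saturated if every union $S$ of elementary intervals satisfies
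\begin{equation}\label{eq:cut}
\sum_{(j,q)}d_{ijq}\max\Big\{0,\,1-\frac{|Z_{jq}\setminus S|}{T_{jq}}\Big\}\le s|S| .
\end{equation}

A copy contributes to this sum only if $|Z_{jq}\setminus S|<T_{jq}\le2\eps|Z_{jq}|$. Let $U$ be the union of the windows of these copies. A minimal subfamily with union $U$ covers each point at most twice. Hence $|U\setminus S|\le4\eps|U|$, that is, $|U|\le|S|/(1-4\eps)$. Applying Lemma~\ref{lem:interval} to each component of $U$ bounds the left-hand side of~\eqref{eq:cut} by $s_0|U|\le s|S|$.

During $E$, run copy $(j,q)$ on machine $i$ at a rate equal to its flow into $E$ divided by $s|E|$. The rates on a machine sum to at most $1$. The rates of a copy sum to at most $\sum_id_{ijq}/(sT_{jq})\le1$. With speed $s$, the copy receives $\sum_is_{ij}d_{ijq}=p_{jq}$ units of work within its window.
\end{proof}

\begin{lemma}\label{lem:cost}
The schedule of Lemma~\ref{lem:schedule} has total weighted flow time at most
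\[
2\delta V+\frac{Y}{\eps^2}+\frac4\eps\,2^N\gamma^{-k}\,\opt .
\]
\end{lemma}

\begin{proof}
A fast copy costs at most $\omega_{jq}\lambda_h\le\delta v_{jq}$, so the fast copies cost at most $\delta V$.

A late slow copy has $F_j^*\le u_q$ and costs at most $v_{jq}/\eps$. By~\eqref{eq:slow} and the choice of $L$, these copies cost at most $(2^{-L}V+Y)/\eps^2\le\delta V+Y/\eps^2$.

An early copy of job $j$ satisfies $2^{q/k}\le F_j^*/\gamma$, and its window has length at most $F_j^*/(\gamma\eps)$. The weights of successive copies grow by the factor $2^{(k-1)/k}\ge\sqrt2$. Thus, the early copies of $j$ have total weight at most $4\cdot2^Nw_j(F_j^*/\gamma)^{k-1}$, which gives the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We simulate $\cA$ with speed $(1+12\eps)\sigma$. It is therefore $\rho$-competitive on $\cI$ against every schedule of speed $1+12\eps$. For each outcome of the random choices, Lemmas~\ref{lem:value} and~\ref{lem:cost} give
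\[
\frac{V}{3k}\le\rho\Big(2\delta V+\frac Y{\eps^2}+\frac4\eps\,2^N\gamma^{-k}\,\opt\Big).
\]
Since $2\rho\delta=1/(6k)$, we obtain
\[
V\le6k\rho\Big(\frac Y{\eps^2}+\frac4\eps\,2^N\gamma^{-k}\,\opt\Big).
\]
The variable $Y$ does not depend on when we stop the simulation. It is finite for each of the finitely many outcomes by Lemma~\ref{lem:crowded}. Hence all jobs complete, and Lemmas~\ref{lem:value} and~\ref{lem:crowded} yield
\[
\E[\alg]\le\bigg(2+12k\rho\,2^N\gamma^{-k}\Big(\frac{2k(k+1)^{k+1}}{\eps^2}+\frac4\eps\Big)\bigg)\opt .
\]
By Jensen's inequality, the competitive ratio is $O\big(2^{N/k}\,(k/\gamma)\,(\rho/\eps^2)^{1/k}\big)$. The theorem follows from $1/\gamma=2\rho N$, $N/k=O(L^2/\eps)$ and $L=O(\log(k\rho/\eps))$.
\end{proof}

\section{Algorithms with Speed Predictions}\label{sec:pred}

In the model of~\cite{LMR23}, all speeds are positive and an algorithm sees only predictions $\hat s_{ij}>0$. Their distortion is $\mu=\mu_1\mu_2$, where $\mu_1=\max_{i,j}\hat s_{ij}/s_{ij}$ and $\mu_2=\max_{i,j}s_{ij}/\hat s_{ij}$.

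\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:det}(i) remain true for algorithms that use predicted speeds, if their speed is multiplied by $\mu$.
\end{corollary}

\begin{proof}
Our proofs use the processing requirements through only four facts:
\begin{enumerate}
\item[(i)] the algorithm performs at most $p_j$ units of work on job $j$,
\item[(ii)] some feasible schedule performs $p_j$ units on each job $j$ by time $r_j+F_j^*$,
\item[(iii)] the extra amounts added to the copies of $j$ sum to at most $\eps p_j$, and
\item[(iv)] $F_j^*\ge1$.
\end{enumerate}
Measure work in predicted speeds, and let $\hat p_j=\mu_1p_j$. The algorithm performs at most $\hat p_j$ units on $j$ before $j$ completes. The true optimal schedule, accelerated by $\mu$, performs at least $\mu p_j/\mu_2=\hat p_j$ units by time $r_j+F^*_j$. The extra amounts sum to at most $\eps\max_i\hat s_{ij}\le\eps\hat p_j$. All four facts therefore hold for the speeds $\mu\hat s_{ij}$ and the requirements $\hat p_j$.
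\end{proof}

\section{Conclusion and Future Directions}

We showed that non-clairvoyant scheduling on unrelated machines admits a scalable algorithm for every $\ell_k$-norm of flow times. Two questions remain. First, our scalable algorithm is randomized, and our deterministic algorithm needs speed $\Theta(k)$. We do not know whether a deterministic scalable algorithm exists. Second, the ratio in Theorem~\ref{thm:main} is quasi-polynomial in $k$ and exponential in $1/\eps$, whereas clairvoyant algorithms achieve polynomial bounds~\cite{AGK12}. It would be interesting to close this gap.

\appendix

\section{Details on Simultaneous Guarantees for All Norms}\label{app:allnorms}

\begin{proof}[Proof of Observation~\ref{obs:allnorms}]
Let $K=\lceil8\sigma\rceil$, $R=\lceil8\sigma\rho\rceil$, $B=KR^K$ and $T=RB^{2K}$. For $c=1,\dots,K$, class $c$ consists of jobs of size $B^{2c}$, one of which is released at every multiple of $B^{2c}$ in $[0,T)$. The jobs of class $c$ have equal weights that sum to $B^{-c^2}$. All jobs have speed $1$ on one shared machine. In addition, each job has a private machine of speed $1/R$. All other speeds are $0$.

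For $k\le K$, the sum of $w_jp_j^k$ over class $c$ is $B^{k^2-(k-c)^2}$. Running class $k$ on the shared machine and all other jobs on their private machines shows that
\[
\opt\le B^{k^2}+KR^kB^{k^2-1}\le2B^{k^2}.
\]

Now consider any schedule of speed $\sigma$. Each class has total size $T$. Some class $k$ receives at most $2\sigma T/K\le T/4$ units of work on the shared machine during $[0,2T]$. At least half of its jobs thus receive at most half of their work there. Such a job is either unfinished at time $2T$, or it receives at least half of its work on its private machine. In both cases, its flow time is at least $Rp_j/(2\sigma)$. Hence $\alg\ge\frac12B^{k^2}(R/(2\sigma))^k$, and the ratio of the $\ell_k$-norms is at least $R/(8\sigma)\ge\rho$.
\end{proof}

\end{document}
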